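\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bph}{\boldsymbol{\phi}}
\newcommand{\bde}{\boldsymbol{\delta}}
\newcommand{\bDe}{\boldsymbol{\Delta}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Ju}{J_{\mathrm{u}}}
\newcommand{\Zu}{Z_{\mathrm{u}}}
\DeclareMathOperator{\diag}{diag}

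\begin{document}
\title{The Capacity of Correlated Phase-Noise Channels to Within a Vanishing Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of $M$ parallel Gaussian subchannels with correlated phase noises is studied. Upper and lower bounds are derived that hold for every distribution of the phase noise and differ by at most $\log(1+9/\sqrt{s})$ per subchannel, where $s\ge1$ is the signal-to-noise ratio (SNR) per subchannel. For the electro-optic frequency comb, the high-SNR capacity is obtained in closed form for every $M$, with an error of order $s^{-1/2}$. This closes the constant gap left by Farsi \emph{et al.} and shows that their asymptotic upper bound is tight only for $M=2$. A second formula, given by the largest eigenvalue of an explicit integral operator, has an error of the same order uniformly over all linewidths. The high-SNR expansion is extended to every multivariate Wiener process and to any number of stationary phase-noise sources. In particular, the conjectured pre-log $M-d/2$ is proved for $d$ sources that act in linearly independent ways.
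\end{abstract}

\section{Introduction}

\IEEEPARstart{O}{scillators} drift in phase, and a coherent receiver must track this drift from the same signal that carries the data. When several subchannels are derived from a few oscillators, their phases move together and can be tracked jointly. The Shannon capacity measures how much rate is still lost when this is done in the best possible way.

No formula for the capacity is known even for a single subchannel with memoryless uniform phase noise, where the optimal input amplitude is discrete \cite{katz}. Most results therefore concern high signal-to-noise ratio (SNR). Lapidoth \cite{lapidoth} found the first two terms of the high-SNR expansion for one subchannel with stationary phase noise of finite entropy rate. Durisi \emph{et al.} \cite{durisi13,durisi14} treated several antennas that share one Wiener phase noise, and separate oscillators were studied in \cite{khanzadi_simo,yang}. In these expansions, the phase-noise statistics stay fixed while the SNR grows. For one subchannel with Wiener phase noise, Khanzadi \emph{et al.} \cite{khanzadi} gave bounds that are numerically close, and Barletta and Rini \cite{barletta} determined the capacity to within $6.65$ bits for all SNRs and linewidths.

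In an electro-optic frequency comb (EO-comb), the $M$ carriers inherit their phase noise from two sources, a laser and a radio-frequency oscillator \cite{ishizawa}. The capacity of this channel was studied by Farsi, Joudeh, Liga, Alvarado, Karlsson, and Agrell \cite{farsi}, whose work is our starting point. They proved that the pre-log is $M-1$ and that, for total power $\rho\to\infty$,
\begin{equation}\label{eq:farsi}
C(\rho)\le (M-1)\log\frac{\rho}{M-1}+2\log\pi-h(\bar\bDe^{\mathrm c},\bar\bDe^{\mathrm r})+o(1),
\end{equation}
where $\bar\bDe^{\mathrm c}$ and $\bar\bDe^{\mathrm r}$ are the wrapped phase increments of the two sources. Their lower bound meets \eqref{eq:farsi} for $M=2$. For $M>2$, it leaves a constant gap that grows linearly in $M$. They also conjectured that $d$ independent sources lead to the pre-log $M-d/2$.

Closing this gap is only part of the problem. Practical linewidths are so small that an expansion for fixed linewidths becomes informative only at very high SNR (see Section~\ref{sec:num}). One would like an approximation whose error vanishes with the SNR \emph{whatever the phase noise is}. This paper provides such an approximation and derives the explicit expansions from it.

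\subsection{Contributions}
\begin{itemize}
\item We bound the capacity to within $M\log(1+9\sqrt{M/\rho})$ for $\rho\ge M$, with no assumption on the phase noise (Theorem~\ref{th:universal}). For stationary phase noise, this gives the capacity to within a constant per subchannel at every SNR and expresses the pre-log through an information dimension (Theorem~\ref{th:allsnr}).
\item For Wiener phase noise, we reduce the bounds to an eigenvalue problem (Theorem~\ref{th:wiener}). For the EO-comb, the error is $O(\rho^{-1/2})$ uniformly over all linewidths. We know of no earlier result with a uniformly vanishing error, even for $M=1$.
\item We find the pre-log and the constant term for any number of sources (Theorem~\ref{th:expansion}), which settles the conjecture in \cite{farsi}.
\item We give the constant term of the EO-comb channel in closed form for every $M$ (Theorem~\ref{th:comb}).
\end{itemize}

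Like the earlier work, our converse uses the duality approach of Lapidoth and Moser \cite{lm}. Our input distribution solves an entropy maximization problem and in general has dependent amplitudes. For one subchannel with Wiener phase noise, inputs of this kind were proposed in \cite{khanzadi}. The new step is a concavity argument, which shows that a slight modification of this input distribution is a nearly optimal output distribution in the duality bound.

Section~\ref{sec:model} defines the channel, and Section~\ref{sec:main} states the results. Section~\ref{sec:num} gives numerical values, and Section~\ref{sec:disc} concludes. All proofs are in Appendices~\ref{app:prelim}--\ref{app:lemma}.

\section{System Model}\label{sec:model}

\subsection{Notation}
Random quantities are bold. Logarithms are natural, and rates are in nats unless bits are specified. Scalar functions act on vectors elementwise, $\circ$ is the elementwise product, $1_N$ is the all-ones vector, and $t_\pm=\max(\pm t,0)$. The letter $c$ denotes a positive absolute constant that may change from line to line. The constants $c_A$ and $c_B$ depend only on the indicated matrix.

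Let $\T=\R/2\pi\Z$. For a real vector $u$, we write $\bar u$ for its elementwise reduction to $[-\pi,\pi)$ and $\nu(u)=(u-\bar u)/2\pi$ for its vector of winding numbers. The \emph{winding entropy} of a random vector $\bu$ is
\begin{equation}
\K(\bu)=H(\nu(\bu)\mid\bar\bu).
\end{equation}
It equals $h(\bu)-h(\bar\bu)$ when these differential entropies are finite.

\subsection{Correlated Phase-Noise Channels}
The channel is
\begin{equation}\label{eq:channel}
\by_k=e^{j\bth_k}\circ\bx_k+\bw_k,\qquad k=1,2,\dots,
\end{equation}
where all vectors have $M$ elements, indexed by $m=0,\dots,M-1$. The noise samples $\bw_{k,m}$ are independent and $\CN(0,1)$. The phase noise, the additive noise, and the input are mutually independent. Besides arbitrary phase noise, we consider two models.

\emph{Wiener model.} For a real $M\times d$ matrix $B$ of rank $d\ge1$,
\begin{equation}\label{eq:wiener}
\bth_k=\bth_0+B(\bg_1+\dots+\bg_k),
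\end{equation}
where the $\bg_k\sim\mathcal N(0,I_d)$ are independent, and $\bth_0$ is arbitrary and independent of them. Every nonzero covariance matrix of the increments can be written as $BB^T$ with such a $B$.

\emph{Source model.} For an integer $M\times d$ matrix $A$ of rank $d\ge1$ and a stationary process $\{\bph_k\}$ on $\T^d$,
\begin{equation}\label{eq:source}
\bth_k=A\bph_k \pmod{2\pi}.
\end{equation}
We assume that $A$ is \emph{primitive}, meaning that $UA=\left(\begin{smallmatrix}I_d\\0\end{smallmatrix}\right)$ for some integer matrix $U$ with $\det U=\pm1$. This is no restriction. By the Smith normal form, $A=A'S$ with $A'$ primitive and $S$ integer, and $S\bph_k$ can be taken as the sources.

For independent Wiener sources with increments $\bDe_l\sim\mathcal N(0,\sigma_l^2)$, $\sigma_l>0$, and uniform initial phases, both models apply, with $B=A\diag(\sigma_1,\dots,\sigma_d)$. The EO-comb channel of \cite{farsi} is the case $M\ge2$, $d=2$, and
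\begin{equation}\label{eq:comb}
\bth_{k,m}=\bph^{\mathrm c}_k+m\bph^{\mathrm r}_k,
\end{equation}
with increment variances $\sigma_{\mathrm c}^2$ and $\sigma_{\mathrm r}^2$ proportional to the linewidths. Its matrix $A$ has rows $(1,m)$. It is primitive, as is seen by letting $U$ map $\theta$ to $\theta_0$, $\theta_1-\theta_0$, and $\theta_m-2\theta_{m-1}+\theta_{m-2}$ for $m\ge2$.

\subsection{Channel Capacity}
As in \cite{farsi}, we define
\begin{equation}
C_n(\rho)=\frac1n\sup I(\bx_1^n;\by_1^n),\qquad C(\rho)=\lim_{n\to\infty}C_n(\rho),
\end{equation}
where the supremum is over inputs with $\sum_{k=1}^n\E\|\bx_k\|^2\le n\rho$. The SNR per subchannel is $s=\rho/M$. For stationary phase noise, concatenating independent input blocks shows that $nC_n$ is superadditive, so the limit exists and $C=\sup_nC_n$. In the Wiener model, the limit exists and does not depend on the distribution of $\bth_0$ (Appendix~\ref{app:wiener}).

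\section{Main Results}\label{sec:main}

\subsection{Capacity Bounds}
Fix $n$, let $N=nM$, and label the pairs $(k,m)$ by $i=1,\dots,N$. Vectors without a time index collect all $N$ elements. For a vector of powers $r\in[0,\infty)^N$, let
\begin{equation}\label{eq:J}
J(r)=I\big(\bth;\sqrt r\circ e^{j\bth}+\bw\big)
\end{equation}
be the information about the phase noise that known pilots with these powers would provide. For a function $F\ge0$ on $[0,\infty)^N$, define
\begin{equation}\label{eq:L}
Z_F(\mu)=\int_{[0,\infty)^N}e^{-F(r)-\sum_ir_i/\mu}\,dr,\qquad
L_n[F]=\inf_{\mu>0}\Big\{\frac1n\log Z_F(\mu)+\frac\rho\mu\Big\}-M.
\end{equation}
The next two theorems are proved in Appendix~\ref{app:bounds}.

\begin{theorem}\label{th:universal}
For all $M$ and $n$, every distribution of $\bth_1^n$, and every $s\ge1$,
\begin{equation}\label{eq:universal}
L_n[J]\le C_n(\rho)\le L_n[J]+M\log\Big(1+\frac{9}{\sqrt s}\Big).
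\end{equation}
A rate of at least $L_n[J]$ is achieved by the input density proportional to $\exp(-J(|x|^2)-\|x\|^2/\mu)$, where $\mu$ is the minimizer in \eqref{eq:L}. The order of the gap in \eqref{eq:universal} cannot be improved: if all $\bth_{k,m}$ are independent and uniform, then $C_n(\rho)-L_n[J]\ge cM/\sqrt s$ for all sufficiently large $s$.
\end{theorem}

At the price of a constant gap, the capacity has a simpler description. Divide the circle into $q$ equal arcs, let $[\theta]_q$ be the index of the arc containing $\theta$, and let $H_q=\lim_n\frac1nH([\bth_1^n]_q)$.

\begin{theorem}\label{th:allsnr}
For every stationary phase noise and every $\rho>0$,
\begin{equation}\label{eq:allsnr}
\big|C(\rho)-M\log(1+s)+H_{\lceil\sqrt s\rceil}\big|\le cM.
\end{equation}
In particular, if $d_\theta=\lim_{q\to\infty}H_q/\log q$ exists, then the pre-log is $M-d_\theta/2$.
\end{theorem}

The number $d_\theta$ is the information dimension rate of the phase noise in the sense of Geiger and Koch \cite{geiger}. It need not be an integer.

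\subsection{High-SNR Capacity}
The remaining theorems make $L_n[J]$ explicit. They are proved in Appendix~\ref{app:hsnr}. For a real $M\times d$ matrix $B$ of rank $d$, let
\begin{equation}\label{eq:W}
W_B(u)=\prod_{m=0}^{M-1}\frac1{1+(Bu)_m^2},\qquad \omega(B)=\int_{\R^d}W_B(u)\,du.
\end{equation}
The integral is finite because $B$ has $d$ linearly independent rows. Let $\varphi_\mu$ be the $\mathcal N(0,\mu I_d)$ density, and let $\lambda_B(\mu)$ be the largest eigenvalue of the operator on $L^2(\R^d)$ with kernel
\begin{equation}\label{eq:T}
T_\mu(u,u')=\sqrt{W_B(u)}\,\varphi_\mu(u-u')\sqrt{W_B(u')}.
\end{equation}
Finally, define
\begin{equation}\label{eq:Phi}
\Phi_B(\rho)=\min_{\mu>0}\Big\{M\log\mu+\frac\rho\mu-M+\log\lambda_B(\mu)\Big\},\qquad \kappa_B=\K(B\bg_1).
\end{equation}

\begin{theorem}\label{th:wiener}
In the Wiener model, $C(\rho)=\Phi_B(\rho)+\kappa_B+o(1)$ as $\rho\to\infty$. If $B=A\diag(\sigma_1,\dots,\sigma_d)$ with $A$ primitive, then $\kappa_B=\sum_l\big(h(\bDe_l)-h(\bar\bDe_l)\big)$ and
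\begin{equation}\label{eq:uniform}
\sup_{\sigma_1,\dots,\sigma_d>0}\big|C(\rho)-\Phi_B(\rho)-\kappa_B\big|\le\frac{c_A}{\sqrt\rho}\qquad\text{for all }\rho\ge M.
\end{equation}
\end{theorem}

Thus one formula covers the nearly coherent regime $\rho\sigma_l^2\ll1$, the regime $\rho\sigma_l^2\gg1$, and the transition between them. Different sources may be in different regimes. For fixed statistics, the formula simplifies.

\begin{theorem}\label{th:expansion}
Let $\rho\to\infty$.
\begin{enumerate}
\item[(a)] In the Wiener model,
\begin{equation}\label{eq:expa}
C(\rho)=\Big(M-\frac d2\Big)\log\frac{\rho}{M-d/2}+\log\omega(B)-\frac d2\log(2\pi e)+\kappa_B+o(1).
\end{equation}
\item[(b)] In the source model, if the differential entropy rate $h(\{\bph_k\})$ is finite, then
\begin{equation}\label{eq:expb}
C(\rho)=\Big(M-\frac d2\Big)\log\frac{\rho}{M-d/2}+\log\omega(A)-h(\{\bph_k\})+o(1).
\end{equation}
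\end{enumerate}
For independent Wiener sources, the error in \eqref{eq:expb} is $O(\rho^{-1/2})$.
\end{theorem}

The pre-log conjectured in \cite{farsi} is therefore correct when the sources act on the subchannels in linearly independent ways. If Wiener sources act in linearly dependent ways, part (a) shows that their number must be replaced by the rank. For $M=d=1$, we have $\omega(1)=\pi$ and recover the result of \cite{lapidoth}. For the common phase noise of \cite{durisi13}, $\omega(1_M)=\sqrt\pi\,\Gamma(M-\frac12)/\Gamma(M)$.

\begin{theorem}\label{th:comb}
For every $M\ge2$ and fixed $\sigma_{\mathrm c},\sigma_{\mathrm r}>0$, the EO-comb channel \eqref{eq:comb} has capacity
\begin{equation}\label{eq:combcap}
C(\rho)=(M-1)\log\frac{\rho}{M-1}+2\log\pi-h(\bar\bDe^{\mathrm c},\bar\bDe^{\mathrm r})-\log\gamma_M+O(\rho^{-1/2}),
\end{equation}
where, with $p=M-1$,
\begin{equation}\label{eq:gamma}
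\gamma_M=\frac{4^{p-1}(p!)^2}{\sum_{k=1}^{p}(-1)^{p-k}\binom{2p}{p-k}k^{2p-1}}.
\end{equation}
Moreover, $1=\gamma_2<\gamma_3<\cdots$, and $\gamma_M\sim\pi M^2/\sqrt{12}$ as $M\to\infty$.
\end{theorem}

The denominator in \eqref{eq:gamma} is the central Eulerian number, which counts the permutations of $2p-1$ elements with $p-1$ descents.

\section{Numerical Results}\label{sec:num}
By Theorem~\ref{th:comb}, the bound \eqref{eq:farsi} exceeds the capacity by $\log\gamma_M$ in the high-SNR limit. The first values are as follows.
\begin{center}
\begin{tabular}{c|ccccc}
$M$&2&3&4&5&6\\\hline
$\gamma_M$&$1$&$4$&$96/11$&$2304/151$&$368640/15619$\\
$\log_2\gamma_M$ (bits)&$0$&$2$&$3.13$&$3.93$&$4.56$
\end{tabular}
\end{center}
For $M=21$, the asymptotic gap reported in \cite{farsi} is about $1.19$ bits per subchannel, or $25$ bits in total. The capacity lies about $8.5$ bits below the upper end of this interval.

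The practical example in \cite{farsi} has $M=21$, $\sigma_{\mathrm c}^2=\pi\cdot10^{-5}$, and $\sigma_{\mathrm r}^2=\pi\cdot10^{-8}$. For these values, \eqref{eq:combcap} without its error term exceeds the coherent capacity $M\log(1+s)$ throughout the range from $s=10$ dB to $s=36$ dB. Even the exact fixed-linewidth expansion is thus uninformative in this range. In contrast, the error bound in \eqref{eq:uniform} does not deteriorate as the linewidths shrink.

\section{Discussion and Conclusions}\label{sec:disc}
For any phase noise, the capacity of the parallel channel \eqref{eq:channel} is determined, up to $O(s^{-1/2})$ per subchannel, by how much pilots would reveal about the phases. Evaluating this quantity gave the high-SNR capacity of the EO-comb channel for every number of lines, its extension to any number of sources, and a formula that holds uniformly in the linewidths.

The constant term also explains the slack in \eqref{eq:farsi}. Let $\mathbf e_0,\dots,\mathbf e_{M-1}$ be independent unit-mean exponential variables. Since $1/(1+t)=\E[e^{-t\mathbf e_m}]$, a Gaussian integral gives
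\begin{equation}
\omega(A)=\pi^{d/2}\,\E\Big[\det\big(A^T\diag(\mathbf e)A\big)^{-1/2}\Big].
\end{equation}
For the comb, the determinant is $\sum_{l<m}(m-l)^2\mathbf e_l\mathbf e_m$, so every pair of lines contributes. Keeping only the term $\mathbf e_0\mathbf e_1$ yields the constant $\pi^2$ in \eqref{eq:farsi}.

Two questions remain. We have not determined the capacity exactly at a fixed SNR, which is open even for $M=1$. Also, the gap in Theorem~\ref{th:universal} is proportional to $M$, and we have not evaluated the constant $c_A$ in \eqref{eq:uniform}. For wide combs, an error bound that does not grow with $M$ would be useful.

\appendices

\section{Mathematical Preliminaries}\label{app:prelim}
Besides basic information inequalities, we use two known results.
\begin{enumerate}
\item[(F1)] On a Polish space, $D(P\|Q)$ is jointly lower semicontinuous under weak convergence \cite{posner}. Hence mutual information is lower semicontinuous in the joint distribution.
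\item[(F2)] The largest eigenvalue of a compact positive semidefinite operator on $L^2(\R^d)$ with a strictly positive kernel is simple and has an almost everywhere positive eigenfunction \cite[Thm.~XIII.43]{rs}.
\end{enumerate}
Let $\Ju(t)$ denote the function \eqref{eq:J} for $N=1$ and a uniform phase.

\begin{lemma}\label{lem:angle}
For $t\ge0$ and $\bw\sim\CN(0,1)$, write $\sqrt t+\bw=\ba e^{j\bv}$ with $\ba\ge0$ and $\bv\in[-\pi,\pi)$, and let $\beta(t)=\E[\bv^2]$. Then $\E[\bv]=0$ and, for an absolute constant $c_0$,
\begin{align}
\E[\bv^8]&\le c(1+t)^{-4},\label{eq:mom}\\
h(\bv\mid\ba)&\ge\frac12\log\frac{2\pi e}{1+2t},\label{eq:hv}\\
1\le(1+2t)\beta(t)&\le1+\frac c{1+t},\label{eq:var}\\
-c_0\le \Ju(t)-\frac12\log\frac{2\pi(1+2t)}{e}&\le0.\label{eq:Ju}
\end{align}
\end{lemma}
\begin{IEEEproof}
The distribution of $\bv$ is symmetric. If $|\bw|<\sqrt t$, then $|\bv|\le\arcsin(|\bw|/\sqrt t)$. Hence $|\bv|\le\pi\min(1,|\bw|/\sqrt t)$ in all cases, which gives \eqref{eq:mom}.

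With a uniform phase, the output is circularly symmetric and has entropy $h(\ba^2)+\log\pi$. Computing the mutual information in Cartesian and in polar coordinates gives
\begin{equation}\label{eq:polar}
\Ju(t)=h(\ba^2)-1=\log(2\pi)-h(\bv\mid\ba).
\end{equation}
As $\ba^2$ has variance $1+2t$, the Gaussian maximum-entropy bound gives \eqref{eq:hv} and the upper bound in \eqref{eq:Ju}. The lower bound in \eqref{eq:var} follows from \eqref{eq:hv} and $h(\bv\mid\ba)\le\frac12\log(2\pi e\beta(t))$.

For the upper bound in \eqref{eq:var}, we may assume $t\ge1$. Write $\bw=\sqrt t(\bu_1+j\bu_2)$, where $\bu_1,\bu_2$ are independent and $\mathcal N(0,1/(2t))$. On the event $|\bu_1|\le\frac12$,
\[
\bv^2\le\frac{\bu_2^2}{(1+\bu_1)^2}\le\bu_2^2(1-2\bu_1+c\bu_1^2).
\]
The complementary event has probability at most $2e^{-t/4}$. Hence $\beta(t)\le(1+c/t)/(2t)+2\pi^2e^{-t/4}$, as required. Finally, \eqref{eq:polar} gives $\Ju(t)\ge\log(2\pi)-\frac12\log(2\pi e\beta(t))$, and \eqref{eq:var} yields the lower bound in \eqref{eq:Ju}.
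\end{IEEEproof}

When all coordinates of $r$ except $r_i$ are fixed, we write $F(t)$ for the value of $F$ at $r_i=t$.

\begin{lemma}\label{lem:J}
For any distribution of $\bth$, the function $J$ is concave in each coordinate separately, and for $0\le t\le t'$,
\begin{equation}\label{eq:incr}
0\le J(t')-J(t)\le \Ju(t')-\Ju(t)\le t'-t.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\by$ be the observation in \eqref{eq:J} with $r_i=t$, and let $\by'=\sqrt b\,e^{j\bth_i}+\bw'$, where $b\ge0$ and $\bw'\sim\CN(0,1)$ is independent of everything else. An orthogonal transformation turns $(\by_i,\by')$ into one observation with power $t+b$ and an independent noise sample. Therefore
\begin{equation}\label{eq:look}
J(t+b)-J(t)=I(\bth;\by'\mid\by)=h(\by'\mid\by)-\log(\pi e).
\end{equation}
This lies between $0$ and $\log(1+b)\le b$, so $J$ is continuous. It is nonincreasing in $t$, because lowering $t$ degrades $\by$. Hence $J$ is concave in $t$. For an independent uniform angle $\bu$,
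\[
h(\by'\mid\by)\le h(\by'\mid\by_i)=h(e^{j\bu}\by'\mid e^{j\bu}\by_i,\bu)\le h(e^{j\bu}\by'\mid e^{j\bu}\by_i).
\]
By \eqref{eq:look} for a uniform phase, the last expression equals $\Ju(t+b)-\Ju(t)+\log(\pi e)$.
\end{IEEEproof}

\begin{definition}
A continuous function $F:[0,\infty)^N\to[0,\infty)$ is \emph{regular} if, in each coordinate,
\begin{equation}\label{eq:regular}
0\le F(t')-F(t)\le\tfrac12\log(t'/t)+c_0\qquad\text{for }0<t\le t'.
\end{equation}
\end{definition}

By \eqref{eq:Ju} and \eqref{eq:incr}, $J$ is always regular. The density bound in the next lemma takes the place of the escape-to-infinity argument of \cite{lm}.

\begin{lemma}\label{lem:gibbs}
Let $F$ be regular. The infimum in \eqref{eq:L} is attained at a unique $\mu_F$, and $s\le\mu_F\le cs$. Moreover,
\begin{equation}\label{eq:variational}
L_n[F]=\frac1n\max\big\{h(\br)-\E[F(\br)]\big\}-M,
\end{equation}
where the maximum is over densities on $[0,\infty)^N$ with $\sum_i\E[\br_i]\le n\rho$. It is attained by
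\[
p_F(r)=e^{-F(r)-\sum_ir_i/\mu_F}/Z_F(\mu_F).
\]
Under $p_F$, the density of each $\br_i$ at $t$ is at most $c/\sqrt{st}$.
\end{lemma}
\begin{IEEEproof}
Fix $\mu>0$ and let $\br$ have density proportional to $e^{-F(r)-\sum_ir_i/\mu}$. Given the other coordinates, $\br_i$ has density proportional to $e^{-F(t)-t/\mu}$. Since $e^{-F(t)}$ is nonincreasing, the conditional mean is at most $\mu$. By \eqref{eq:regular}, for every $t>0$,
\[
\int_\mu^{2\mu}e^{-F(t')-t'/\mu}\,dt'\ge\mu e^{-2-c_0}e^{-F(t)}\min\big(1,\sqrt{t/(2\mu)}\big).
\]
The conditional density is therefore at most $c\mu^{-1}e^{-t/\mu}\max(1,\sqrt{2\mu/t})\le c/\sqrt{\mu t}$. This bound forces the mean to be at least $\mu/c$. By continuity in $\mu$, some $\mu_F\in[s,cs]$ gives $\sum_i\E[\br_i]=n\rho$.

For any admissible density and any $\mu$, the nonnegativity of relative entropy gives
\[
h(\br)-\E[F(\br)]\le\log Z_F(\mu)+n\rho/\mu.
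\]
Equality holds for $p_F$ and $\mu_F$, so both are optimal. The minimizer is unique because $\log Z_F$ is strictly convex in $1/\mu$.
\end{IEEEproof}

\begin{lemma}\label{lem:integer}
An integer-valued random variable $\bnu$ satisfies $H(\bnu)\le3\sqrt{\E|\bnu|}$.
\end{lemma}
\begin{IEEEproof}
Let $b=\E|\bnu|$. The geometric distribution maximizes entropy for a given mean, so $H(|\bnu|)\le\log(1+b)+b\log(1+1/b)$. This is at most $2\sqrt b$, since $\log(1+x)\le\sqrt x$. The sign adds at most $\min(b,1)\log2\le\sqrt b$.
\end{IEEEproof}

\section{Proof of the Capacity Bounds}\label{app:bounds}
Given $\bx$, the input phases can be removed from the output, so $I(\bth;\by\mid\bx)=\E[J(|\bx|^2)]$. Since $h(\by\mid\bx,\bth)=N\log(\pi e)$, every admissible input satisfies
\begin{equation}\label{eq:basic}
I(\bx;\by)=h(\by)-N\log(\pi e)-\E[J(|\bx|^2)].
\end{equation}

\subsection{Proof of Theorem~\ref{th:universal}}
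\emph{Lower bound.} Let $\br=|\bx|^2$ have density $p_J$, and let the phases of $\bx$ be uniform, independent, and independent of $\br$. Then $h(\bx)=h(\br)+N\log\pi$. By \eqref{eq:variational} and \eqref{eq:basic},
\begin{equation}\label{eq:lower}
I(\bx;\by)=nL_n[J]+h(\by)-h(\bx).
\end{equation}
The lower bound follows from $h(\by)\ge h(\by\mid\bth,\bw)=h(\bx)$.

\emph{Upper bound.} Extend $J$ to $[-1,\infty)^N$ by
\begin{equation}
\tilde J(t)=J(t_+)-\sum_i(t_i)_-.
\end{equation}
In each coordinate, $\tilde J$ has slope $1$ on $[-1,0]$. On $[0,\infty)$, it is concave with slope at most $1$ by Lemma~\ref{lem:J}. Hence $\tilde J$ is concave in each coordinate.

Let $\mathbf t_i=|\by_i|^2-1$. Given $\bx$ and $\bth$, these variables are independent, have means $|\bx_i|^2$, and have distributions that do not depend on $\bth$. They are thus also independent given $\bx$ alone. Applying Jensen's inequality to one coordinate at a time gives
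\begin{equation}\label{eq:jensen}
\E[\tilde J(\mathbf t)\mid\bx]\le J(|\bx|^2).
\end{equation}
Let $\mu=\mu_J$ and choose the output density
\[
f(y)=\frac{1}{\pi^N\tilde Z}\exp\Big(-\tilde J(|y|^2-1)-\sum_i\frac{|y_i|^2-1}{\mu}\Big),\qquad
\tilde Z=\int_{[-1,\infty)^N}e^{-\tilde J(t)-\sum_it_i/\mu}\,dt.
\]
We insert $h(\by)\le-\E[\log f(\by)]$ into \eqref{eq:basic} and use \eqref{eq:jensen}. For every admissible input, this gives
\begin{equation}\label{eq:dual}
I(\bx;\by)\le\log\tilde Z+n\rho/\mu-N.
\end{equation}

It remains to compare $\tilde Z$ with $Z_J(\mu)$. Fix all coordinates except $t_i$, and let $E_0$ be the value of the integrand of $\tilde Z$ at $t_i=0$. Since $\mu\ge s\ge1$, the integral over $t_i\in[-1,0]$ is
\[
E_0\int_0^1e^{u(1+1/\mu)}\,du\le E_0\,\frac{e^2-1}2.
\]
By \eqref{eq:incr} and $\Ju(0)=0$, the integral over $t_i\ge0$ is at least $E_0\Zu(\mu)$, where
\[
\Zu(\mu)=\int_0^\infty e^{-\Ju(t)-t/\mu}\,dt
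\overset{\text{(a)}}\ge\sqrt{\frac e{2\pi}}\int_0^\infty\frac{e^{-t/\mu}}{\sqrt{1+2t}}\,dt
\overset{\text{(b)}}\ge\sqrt{\frac e{2\pi}}\frac{\mu}{\sqrt{1+2\mu}}\ge\sqrt{\frac{es}{6\pi}}.
\]
Here (a) is \eqref{eq:Ju} and (b) is Jensen's inequality. Because $\frac12(e^2-1)\sqrt{6\pi/e}<9$, the integral over $t_i\ge-1$ is at most $1+9/\sqrt s$ times the integral over $t_i\ge0$. Restricting the $N$ coordinates in turn gives $\tilde Z\le(1+9/\sqrt s)^NZ_J(\mu)$. With \eqref{eq:dual}, this proves \eqref{eq:universal}.

\emph{Order of the gap.} For independent uniform phases, $J(r)=\sum_i\Ju(r_i)$. The input used in \eqref{eq:lower} then has independent elements with density
\[
f_\mu(x)=\frac{\psi(x)^2e^{-|x|^2/\mu}}{\pi \Zu(\mu)},\qquad\psi(x)=e^{-\Ju(|x|^2)/2}.
\]
By \eqref{eq:lower}, $C_n-L_n[J]\ge MI(\bw;\bx+\bw)$, where $\bx\sim f_\mu$ and $\bw$ are now scalars. Let $\bw'$ be an independent copy of $\bw$. The inequality $D(f\|g)\ge\int(\sqrt f-\sqrt g)^2$ and the triangle inequality in $L^2$ give
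\[
I(\bw;\bx+\bw)\ge\frac14\,\E\int\Big(\sqrt{f_\mu(y-\bw)}-\sqrt{f_\mu(y-\bw')}\Big)^2dy.
\]
By Fatou's lemma,
\[
\liminf_{\mu\to\infty}\Zu(\mu)I(\bw;\bx+\bw)\ge\frac1{4\pi}\,\E\int\big(\psi(y-\bw)-\psi(y-\bw')\big)^2dy.
\]
The right-hand side is positive, since $\psi$ is continuous, positive, and tends to zero at infinity. Finally, \eqref{eq:Ju} and $\mu\le cs$ give $\Zu(\mu)\le c\sqrt s$, which completes the proof.

\subsection{Proof of Theorem~\ref{th:allsnr}}
For $s\le1$, the claim follows from $H_1=0$ and $0\le C\le M\log(1+s)$. Let $s>1$ and $J_s=J(s1_N)$. For independent $\CN(0,s)$ inputs, \eqref{eq:basic} and coordinatewise Jensen's inequality give
\[
C_n\ge M\log(1+s)-J_s/n.
\]
Conversely, \eqref{eq:regular} gives $J(r)\ge J_s-\sum_i\big(c_0+\frac12(\log(s/r_i))_+\big)$, so $Z_J(s)\le e^{-J_s}(cs)^N$. Taking $\mu=s$ in \eqref{eq:L} and using Theorem~\ref{th:universal}, we obtain $C_n\le M\log s-J_s/n+cM$.

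We now compare $J_s$ with a quantized entropy, by an argument familiar from the theory of information dimension (cf.\ \cite{gs}). Let $q=\lceil\sqrt s\rceil$ and $\by=\sqrt s\,e^{j\bth}+\bw$. Then
\[
J_s=H([\bth]_q)-H([\bth]_q\mid\by)+I(\bth;\by\mid[\bth]_q).
\]
The phase of $\by_i$ is $\bth_i+\bv_i$, with $\bv_i$ as in Lemma~\ref{lem:angle}. Its arc index differs from $[\bth_i]_q$, modulo $q$, by an integer of magnitude at most $1+q|\bv_i|/(2\pi)$. By \eqref{eq:var} and Lemma~\ref{lem:integer}, $H([\bth]_q\mid\by)\le cN$. Given $[\bth]_q$, each $\sqrt s\,e^{j\bth_i}$ lies within distance $\pi$ of a known point, so $I(\bth;\by\mid[\bth]_q)\le N\log(1+\pi^2)$. Hence $|J_s-H([\bth]_q)|\le cN$, and \eqref{eq:allsnr} follows as $n\to\infty$. Dividing by $\log\rho$ gives the pre-log.

\section{High-SNR Capacity}\label{app:hsnr}

\subsection{Proof of Theorem~\ref{th:wiener}}\label{app:wiener}
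We first remove the initial phase. Since $\bx$ and $\bth_0$ are independent,
\[
0\le I(\bx;\by\mid\bth_0)-I(\bx;\by)\le I(\bth_0;\by\mid\bx)\le I(\bth_0;\by\mid\bx,\bg_1^n)\le M\log(1+ns).
\]
The last step holds because, given $\bx$ and $\bg_1^n$, subchannel $m$ amounts to one observation of $e^{j\bth_{0,m}}$ with power $\sum_k|\bx_{k,m}|^2$. Thus $C_n$ is within $\frac Mn\log(1+ns)$ of its value for $\bth_0=0$. If $\bth_0$ is uniform on $\T^M$, the phase noise is stationary and $C_n$ converges. Hence $C_n$ converges to the same limit for every $\bth_0$.

From now on, $\bth_0=0$. The unwrapped vector $\bth\in\R^N$ is then zero-mean Gaussian, with a covariance matrix that we denote by $K$. Define
\begin{equation}
G(r)=\tfrac12\log\det\big(I_N+2K\diag(r)\big).
\end{equation}
In each coordinate, the determinant is affine with nonnegative coefficients, because the principal minors of $K$ are nonnegative. Hence $G$ is regular, and it satisfies \eqref{eq:regular} without the term $c_0$.

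\begin{lemma}\label{lem:linear}
There is a bounded function $\eta\ge0$, depending only on $B$, such that $\eta(t)\to0$ as $t\to\infty$ and, for all $n$ and all $r\in(0,\infty)^N$,
\begin{equation}\label{eq:linear}
|J(r)-G(r)+n\kappa_B|\le\sum_i\varepsilon(r_i),\qquad\varepsilon(t)=\log(1+c/t)+\eta(t).
\end{equation}
If $B=A\diag(\sigma_1,\dots,\sigma_d)$ with $A$ primitive, then $\kappa_B=\sum_l\K(\bDe_l)$, and one can take $\eta(t)=c_A(1+t)^{-2/3}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:lemma}.
\end{IEEEproof}

Use $p_G$ in the maximization \eqref{eq:variational} for $J$, and $p_J$ in the maximization for $G$. By \eqref{eq:linear},
\begin{equation}\label{eq:compare}
\big|L_n[J]-L_n[G]-\kappa_B\big|\le M\sup_f\int_0^\infty\varepsilon(t)f(t)\,dt,
\end{equation}
where the supremum is over probability densities with $f(t)\le c/\sqrt{st}$. For every $b>0$, it is at most
\[
\frac c{\sqrt s}\int_0^b\frac{\varepsilon(t)}{\sqrt t}\,dt+\sup_{t\ge b}\varepsilon(t).
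\]
The right-hand side of \eqref{eq:compare} therefore vanishes as $\rho\to\infty$, uniformly in $n$. In the primitive case, $\int_0^\infty\varepsilon(t)t^{-1/2}dt\le c_A$, so it is at most $c_A/\sqrt\rho$. In view of Theorem~\ref{th:universal}, it remains to show that $L_n[G]\to\Phi_B(\rho)$.

A Gaussian integral gives $e^{-G(r)}=\E[\exp(-\sum_ir_i\bth_i^2)]$. Integrating over $r$ yields
\begin{equation}
Z_G(\mu)=\mu^N\,\E\Big[\prod_{i=1}^N\frac1{1+\mu\bth_i^2}\Big]
=\mu^N\,\E\Big[\prod_{k=1}^nW_B(\bu_k)\Big]
=\mu^N\big\langle\varphi_\mu\sqrt{W_B},\,T_\mu^{\,n-1}\sqrt{W_B}\big\rangle,
\end{equation}
where $\bu_k=\sqrt\mu(\bg_1+\dots+\bg_k)$. The operator $T_\mu$ is Hilbert--Schmidt because $W_B$ is integrable. It is positive semidefinite because $\varphi_\mu$ has a positive Fourier transform. Both functions in the inner product are positive and square integrable, so by (F2) they have positive components along the leading eigenfunction. Hence
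\[
\tfrac1n\log Z_G(\mu)\to M\log\mu+\log\lambda_B(\mu)\qquad\text{for every }\mu>0.
\]
This gives $\limsup_nL_n[G]\le\Phi_B(\rho)$, with the minimum in \eqref{eq:Phi} read as an infimum. The functions are convex in $1/\mu$, so the convergence is uniform on $[s,cs]$, which contains all the minimizers $\mu_G$. It follows that $L_n[G]\to\Phi_B(\rho)$ and that the minimum in \eqref{eq:Phi} is attained in $[s,cs]$.

\subsection{Proof of Theorem~\ref{th:expansion}}
\emph{Part (a).} Write $W=W_B$ and $\omega=\omega(B)$. The kernel \eqref{eq:T} is at most $(2\pi\mu)^{-d/2}\sqrt{W(u)W(u')}$, which bounds $\lambda_B$ from above. The Rayleigh quotient of $\sqrt W$ bounds it from below. Thus
\begin{equation}\label{eq:rayleigh}
\omega\ge(2\pi\mu)^{d/2}\lambda_B(\mu)\ge\frac1\omega\iint W(u)W(u')e^{-\|u-u'\|^2/(2\mu)}\,du\,du'.
\end{equation}
Keeping only the factors of $W$ that belong to $d$ linearly independent rows of $B$ shows that $\int_{\|u\|>t}W\le c_B/t$. Consequently,
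\[
\int W(u)\min(1,\|u\|^2/\mu)\,du\le\int_0^1\frac{c_B}{\sqrt{\mu b}}\,db=\frac{2c_B}{\sqrt\mu}.
\]
Since $1-e^{-\|u-u'\|^2/(2\mu)}\le\min(1,\|u\|^2/\mu)+\min(1,\|u'\|^2/\mu)$, \eqref{eq:rayleigh} gives
\[
\log\lambda_B(\mu)=\log\omega-\tfrac d2\log(2\pi\mu)+O(\mu^{-1/2}).
\]
The minimization in \eqref{eq:Phi} may be restricted to $\mu\ge s$. The function $(M-d/2)\log\mu+\rho/\mu$ has its minimum at $\mu=\rho/(M-d/2)\ge s$. Therefore
\[
\Phi_B(\rho)=\Big(M-\frac d2\Big)\log\frac\rho{M-d/2}+\log\omega-\frac d2\log(2\pi e)+O(\rho^{-1/2}),
\]
and Theorem~\ref{th:wiener} gives \eqref{eq:expa}.

For independent Wiener sources, $\omega(B)=\omega(A)/\prod_l\sigma_l$ and
\[
\kappa_B=\frac d2\log(2\pi e)+\sum_l\log\sigma_l-h(\{\bph_k\}).
\]
With \eqref{eq:uniform}, this proves \eqref{eq:expb} for such sources, with error $O(\rho^{-1/2})$.

\emph{Part (b).} We compare $\{\bph_k\}$ with memoryless sources that are uniform on $\T^d$. Let $J^\circ$ be the function \eqref{eq:J} for those sources. It is additive over time, so $L^\circ(\rho)=L_n[J^\circ]$ does not depend on $n$. Let $P_r$ and $Q_r$ be the distributions of the observation in \eqref{eq:J} under the given and the uniform sources, respectively.

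The distribution $Q_r$ is invariant under the rotations $y_k\mapsto e^{jA\phi_k}\circ y_k$. Hence $D(P_{\by\mid\bph=\phi}\|Q_r)$ does not depend on $\phi$ and equals $J^\circ(r)$. It follows that
\begin{equation}\label{eq:Jcirc}
J(r)=J^\circ(r)-D(P_r\|Q_r).
\end{equation}
Let $D_n=nd\log(2\pi)-h(\bph_1^n)$ be the divergence of $\bph_1^n$ from the uniform distribution. By data processing, $D(P_r\|Q_r)\le D_n$, so $L_n[J]\le L^\circ+D_n/n$. Letting $n\to\infty$ in Theorem~\ref{th:universal} gives
\begin{equation}\label{eq:bup}
C(\rho)\le L^\circ(\rho)+d\log(2\pi)-h(\{\bph_k\})+o(1).
\end{equation}

For the reverse inequality, fix $n$ and let $U_1$ consist of the first $d$ rows of $U$. Applying $U_1$ to the phases of $\by_k$ gives $\bph_k+U_1\bv_k$ modulo $2\pi$, where $\bv_k$ contains the angular noises of Lemma~\ref{lem:angle}. Under $Q_r$, these $n$ vectors are jointly uniform. Under $P_r$, they converge in distribution to $\bph_1^n$ as $\min_ir_i\to\infty$. By data processing and (F1), $D(P_r\|Q_r)\to D_n$ in this limit.

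Now let $\br\sim p_{J^\circ}$. By Lemma~\ref{lem:gibbs}, $\min_i\br_i\to\infty$ in probability as $\rho\to\infty$. By \eqref{eq:variational} and \eqref{eq:Jcirc},
\[
C(\rho)\ge C_n(\rho)\ge L_n[J]\ge L^\circ(\rho)+\tfrac1n\E[D(P_{\br}\|Q_{\br})]=L^\circ(\rho)+D_n/n+o(1).
\]
As $n$ is arbitrary, equality holds in \eqref{eq:bup}. Thus, up to $o(1)$, the sum $C(\rho)+h(\{\bph_k\})$ is the same for all stationary sources of finite entropy rate. We have already evaluated it for independent Wiener sources, and \eqref{eq:expb} follows.

\subsection{Proof of Theorem~\ref{th:comb}}
By Theorem~\ref{th:expansion}, it suffices to evaluate
\[
\omega_M=\int_\R S(v)\,dv,\qquad S(v)=\int_\R\prod_{m=0}^p\frac{1}{1+(u+mv)^2}\,du,
\]
and to show that $\omega_M=\pi^2/\gamma_M$. For $v\ne0$, the inner integrand has simple poles in the upper half-plane at $u=j-lv$, $l=0,\dots,p$. Let $\zeta=2j/v$ and $f_b(\zeta)=\prod_{m=0}^b(\zeta+m)^{-1}$. The residue theorem gives
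\[
S(v)=\pi\sum_{l=0}^p\prod_{m\ne l}\frac1{(m-l)v\,\big((m-l)v+2j\big)}
=\frac{\pi\zeta}{p!\,v^{2p}}\sum_{l=0}^p(-1)^l\binom plf_p(\zeta-l).
\]
The last sum is a $p$th backward difference. Since $f_b(\zeta)-f_b(\zeta-1)=-(b+1)f_{b+1}(\zeta-1)$, it equals
\[
(-1)^p\frac{(2p)!}{p!}f_{2p}(\zeta-p)=\frac{(2p)!}{p!\,\zeta}\prod_{k=1}^p\frac1{k^2-\zeta^2}.
\]
Hence
\begin{equation}\label{eq:S}
S(v)=\pi\binom{2p}p\prod_{k=1}^p\frac1{4+k^2v^2}.
\end{equation}
The poles of \eqref{eq:S} in the upper half-plane are $v=2j/k$, $k=1,\dots,p$. Using the residue theorem again, together with
\[
\prod_{1\le l\le p,\ l\ne k}(k^2-l^2)=(-1)^{p-k}\frac{(p-k)!\,(p+k)!}{2k^2},
\]
we obtain
\[
\omega_M=\pi\binom{2p}p\,2\pi j\sum_{k=1}^p\frac1{4jk}\prod_{l\ne k}\frac{k^2}{4(k^2-l^2)}
=\frac{\pi^2}{4^{p-1}(p!)^2}\sum_{k=1}^p(-1)^{p-k}\binom{2p}{p-k}k^{2p-1}.
\]
This proves \eqref{eq:combcap} and \eqref{eq:gamma}.

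Adding a comb line multiplies the integrand of $\omega_M$ by a factor that is less than one almost everywhere, so $\gamma_M$ is strictly increasing. For the asymptotics, let $b_p=\frac14\sum_{k\le p}k^2\sim p^3/12$ and substitute $v=t/\sqrt{b_p}$ in \eqref{eq:S}. The product $\prod_k(1+k^2t^2/(4b_p))^{-1}$ tends to $e^{-t^2}$ and is at most $1/(1+t^2)$. By dominated convergence and Stirling's formula,
\[
\omega_M\sim\pi\binom{2p}p4^{-p}\sqrt{\pi/b_p}\sim\pi\sqrt{12}/p^2,
\]
which completes the proof.

\section{Proof of Lemma~\ref{lem:linear}}\label{app:lemma}
By the circular symmetry of the noise, the observation in \eqref{eq:J} can be written as $\ba\circ e^{j\bz}$ with $\bz=\bth+\bv$. Here the pairs $(\ba_i,\bv_i)$ are as in Lemma~\ref{lem:angle} with $t=r_i$, and they are independent of each other and of $\bth$. The observation is equivalent to $(\ba,\bar\bz)$. Since $\bv\in[-\pi,\pi)^N$, the pair $(\bth,\bar\bz)$ determines $\bz$. The chain rule therefore gives
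\begin{equation}\label{eq:unwrap}
I(\bth;\ba,\bz)=J(r)+H(\nu(\bz)\mid\ba,\bar\bz).
\end{equation}
We show that the left-hand side is close to $G(r)$ and that the last term is close to $n\kappa_B$.

\subsection{The Unwrapped Observation}
Let $\beta_i=\beta(r_i)$ and $\tilde r_i=1/(2\beta_i)$. For a Gaussian signal, Gaussian noise is the worst additive noise of a given covariance \cite{dc}. Indeed, bounding $h(\bg_1^n\mid\bz)$ by the Gaussian entropy of the linear least-squares estimation error gives
\[
I(\bth;\ba,\bz)\ge I(\bg_1^n;\bz)\ge G(\tilde r).
\]
In the other direction, the maximum-entropy bound and \eqref{eq:hv} give
\begin{align*}
I(\bth;\ba,\bz)&=h(\bz\mid\ba)-\sum_ih(\bv_i\mid\ba_i)\\
&\le\frac12\log\det\big(2\pi e(K+\diag(\beta))\big)-\frac12\sum_i\log\frac{2\pi e}{1+2r_i}\\
&=G(\tilde r)+\frac12\sum_i\log\big((1+2r_i)\beta_i\big).
\end{align*}
Since $G$ satisfies \eqref{eq:regular} without $c_0$, we have $|G(\tilde r)-G(r)|\le\frac12\sum_i|\log(2r_i\beta_i)|$. By \eqref{eq:var}, both $\log((1+2r_i)\beta_i)$ and $|\log(2r_i\beta_i)|$ are at most $\log(1+c/r_i)$. Hence
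\begin{equation}\label{eq:gauss}
|I(\bth;\ba,\bz)-G(r)|\le\sum_i\log(1+c/r_i).
\end{equation}

\subsection{The Winding Numbers}
We now index vectors by time. Set $\bz_0=\bv_0=0$, $\bde_k=B\bg_k$, and $\bxi_k=\bv_k-\bv_{k-1}$, so that $\bz_k-\bz_{k-1}=\bde_k+\bxi_k$. The winding entropy is unchanged by an integer linear map with determinant $\pm1$, because such a map is a bijection on both the real space and the torus. Conditioning on $\bv$ and passing to increments thus gives
\begin{equation}\label{eq:windlow}
H(\nu(\bz)\mid\ba,\bar\bz)\ge H(\nu(\bz)\mid\ba,\bar\bz,\bv)=\K(\bth)=\K(\bde_1^n)=n\kappa_B.
\end{equation}
By the chain rule,
\begin{equation}\label{eq:windup}
H(\nu(\bz)\mid\ba,\bar\bz)\le\sum_{k=1}^nH(\nu(\bz_k)\mid\bar\bz_k,\bz_{k-1})\le\sum_{k=1}^n\K(\bde_k+\bxi_k).
\end{equation}
Let $t_k$ be the smallest power used at times $k-1$ and $k$ (at time $1$ only, if $k=1$). We will show that
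\begin{equation}\label{eq:goal}
\K(\bde_k+\bxi_k)\le\kappa_B+\tfrac12\eta(t_k).
\end{equation}
Each $r_i$ enters at most two of these minima, so $\frac12\sum_k\eta(t_k)\le\sum_i\eta(r_i)$. Then \eqref{eq:unwrap}--\eqref{eq:goal} give \eqref{eq:linear}. Below, we drop the index $k$.

\emph{General $B$.} Let $\bnu=\nu(\bde)$ and $\bnu'=\nu(\bde+\bxi)$. Then $H(\bnu)<\infty$ by Lemma~\ref{lem:integer}, and $\bnu'-\bnu\in\{-1,0,1\}^M$. Moreover,
\begin{equation}\label{eq:general}
\K(\bde+\bxi)\le H(\bnu'-\bnu)+H(\bnu)-I\big(\bnu;\overline{\bde+\bxi}\big),
\end{equation}
which is bounded by a constant depending only on $B$. Along any sequence of powers with $t\to\infty$, we have $\bxi\to0$ in probability. Almost surely, no element of $\bde$ is an odd multiple of $\pi$. Hence $\Pr\{\bnu'\ne\bnu\}\to0$ and $H(\bnu'-\bnu)\to0$. By (F1), the upper limit of the right-hand side of \eqref{eq:general} is at most $H(\bnu)-I(\bnu;\bar\bde)=\kappa_B$. We can thus define $\frac12\eta(t)$ as the supremum of $(\K(\bde+\bxi)-\kappa_B)_+$ over all choices of powers that are at least $t$.

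\emph{Primitive $A$.} The elements of $U\bde$ are the independent increments $\bDe_1,\dots,\bDe_d$, followed by zeros. Hence $\kappa_B=\K(U\bde)=\sum_l\K(\bDe_l)$. Also, $\K(\bde+\bxi)=\K(U\bde+U\bxi)$ is at most the sum of the winding entropies of the $M$ elements.

Let $\tau=1/(1+t)$. Each element has the form $\bDe+\bu$, where $\bDe\sim\mathcal N(0,\sigma^2)$ with $\sigma\ge0$, and $\bu$ is independent of $\bDe$ with zero mean. By \eqref{eq:mom}, $\E[\bu^8]\le c_A\tau^4$, and hence $\E[\bu^2]\le c_A\tau$. It suffices to show that, for every $\sigma\ge0$,
\begin{equation}\label{eq:scalar}
\K(\bDe+\bu)\le\K(\bDe)+c_A\tau^{2/3}.
\end{equation}

Suppose first that $\sigma^2\ge\tau^{1/3}$. Adding an independent variable does not decrease entropy on the circle, so $h(\overline{\bDe+\bu})\ge h(\bar\bDe)$. The maximum-entropy bound then gives
\[
\K(\bDe+\bu)-\K(\bDe)\le h(\bDe+\bu)-h(\bDe)\le\frac12\log\Big(1+\frac{c_A\tau}{\sigma^2}\Big)\le c_A\tau^{2/3}.
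\]
Suppose next that $\sigma^2<\tau^{1/3}$. For every real $x$, we have $|\nu(x)|\le x^8$, since $\nu(x)=0$ for $|x|<\pi$ and $|\nu(x)|\le|x|$ otherwise. Therefore
\[
\E|\nu(\bDe+\bu)|\le c_A(\sigma^8+\tau^4)\le c_A\tau^{4/3},
\]
and Lemma~\ref{lem:integer} gives $\K(\bDe+\bu)\le H(\nu(\bDe+\bu))\le c_A\tau^{2/3}$. This proves \eqref{eq:scalar} and completes the proof of the lemma.

\end{document}
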